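\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{openprob}[thm]{Open problem}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Hp}{\mathbf{H}}
\newcommand{\Om}{\Omega}
\newcommand{\OmM}{\overline{\Omega}{}^M}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\Pn}{\mathcal{P}_n}

\begin{document}

\title{The Mazurkiewicz distance and sets of values\\ that can be avoided in Mergelyan's theorem}
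\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small
{\bf Abstract}.
We determine all sets $E\subset\C$ with the following property: on every compact set with connected complement, each continuous function which is holomorphic and omits $E$ in the interior is a uniform limit of polynomials omitting $E$ on the whole set. They are exactly the sets with totally disconnected closure. This answers all three parts of a question of Andersson and Rousu. The positive half follows from an approximation theorem for maps into the Mazurkiewicz completion of an arbitrary planar domain.}

\section{Introduction}

This paper is concerned with the values that the approximating polynomials in Mergelyan's theorem can be made to miss. Let $K\subset\C$ be a compact set with connected complement, and let $A(K)$ consist of the continuous functions on $K$ that are holomorphic in the interior $K^\circ$. Mergelyan's theorem \cite[Theorem~20.5]{Rudin} says that the polynomials are dense in $A(K)$. We call a set $E\subset\C$ \emph{avoidable} if, for every such $K$, every $f\in A(K)$ with $f(K^\circ)\cap E=\varnothing$ is a uniform limit on $K$ of polynomials $p$ with
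\[
 p(K)\cap E=\varnothing.
\]
Nothing is assumed about the values of $f$ on $\partial K$.

The subject grew out of Voronin's universality theorem for the Riemann zeta-function. In that connection Andersson~\cite{A2} conjectured that $\{0\}$ is avoidable, a problem which Gauthier had also considered. Zero-free approximation was obtained for various classes of sets $K$ by Andersson~\cite{A1}, \cite{A2}, Gauthier--Knese~\cite{GK} and Andersson--Gauthier~\cite{AG}, and for locally connected $K$ by Khrushchev~\cite{Kh}. Danielyan~\cite{Dan} treated special functions on general $K$, and Izzo~\cite{Izzo} proved a counterpart for continuous maps.

Larger sets of values were taken up by Andersson--Rousu~\cite{AR}, see also \cite{A3}. They obtained the approximation for countable $E$ when $K^\circ$ is a finite union of Jordan domains with disjoint closures. In \cite[Question~1]{AR} they asked whether all two-point sets, all finite sets, or all countable sets are avoidable. Even the case when $E=\{0,1\}$ and $K$ consists of two tangent discs was left open \cite[Problem~1]{AR}. We obtain the following characterization, in which $E$ is completely arbitrary. The notion in (d) is recalled in Section~\ref{sect-dM}.

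\begin{thm}\label{thm-main}
For a set $E\subset\C$ the following are equivalent:
\begin{enumerate}
\item $E$ is avoidable;
\item if $K$ is compact with connected complement, $f\in A(K)$ and $f(K^\circ)\cap E=\varnothing$, then $f$ is a uniform limit of polynomials $p$ with $p(K)\cap\overline E=\varnothing$;
\item $\overline E$ is totally disconnected;
\item $\C\setminus\overline E$ is a dense domain which is locally connected at the boundary.
\end{enumerate}
\end{thm}

Thus the first two questions in \cite{AR} have positive answers and the third has a negative answer. All closed countable sets and all Cantor sets, even those of positive area, are avoidable, while $\mathbf{Q}\cap[0,1]$ is not. The one-point case is contained in the theorem and is not assumed in its proof. The main difficulty lies in the accumulation points of $E$. Near such a point there is no logarithm to work with, and no nontrivial holomorphic vector field vanishes on $E$.

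The implication (c) $\Rightarrow$ (b) is a consequence of the following result. Here $d_M$ is the Mazurkiewicz distance on $\Om$, and $\OmM=\Om\cup\partial_M\Om$ is the corresponding completion.

\begin{thm}\label{thm-M}
Let $\Om\subset\C$ be a domain, let $K$ be compact with connected complement, and let $F:K\to\OmM$ be continuous. Assume that on each component of $K^\circ$, either $F$ is constant or $F$ is a holomorphic map into $\Om$. If $F(K)\cap\partial_M\Om$ is totally disconnected, then for every $\eps>0$ there is a polynomial $p$ such that
\[
 p(K)\subset\Om\quad\text{and}\quad d_M(p(z),F(z))<\eps\quad\text{for all }z\in K.
\]
\end{thm}

Theorem~\ref{thm-M} is stated in the framework of Bj\"orn--Bj\"orn--Shanmugalingam~\cite{BBS}. They split the part of a domain near a boundary point into components, which are told apart by $d_M$. For bounded $\Om$ they show that $\OmM$ is compact precisely when only finitely many components matter at each boundary point and scale. Our proof involves two decompositions. In the target, continuity with respect to $d_M$ lets us replace $\Om$, near $F(K)\cap\partial_M\Om$, by finitely many small \emph{connected} sets $V$. In the source, we sort the pieces of $K$ that cross a collar around $F^{-1}(\partial_M\Om)$ according to the sheet of the universal covering of $V$ to which they are sent. If $K^\circ$ contains combs or spirals, which are the typical domains that fail to be finitely connected at the boundary, then infinitely many sheets can occur. Our substitute for finiteness is that the areas of the pieces are summable. Lemma~\ref{lem-fold} shows that this suffices to fold the covering surface into a compact part of itself, with errors that can be repaired.

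The final patching is a one-variable version of the gluing of holomorphic sprays, see Drinovec Drnov\v sek--Forstneri\v c~\cite{DF}. The other tools are classical and are stated where they are needed.

Section~\ref{sect-dM} contains what we need about $d_M$. In Section~\ref{sect-avoid} we construct the counterexamples and deduce Theorem~\ref{thm-main} from Theorem~\ref{thm-M}. The proof of the latter takes up the remaining sections: two lemmas on self-maps of the hyperbolic plane in Section~\ref{sect-hyp}, the local construction in Section~\ref{sect-local}, and the patching in Section~\ref{sect-glue}.

\section{The Mazurkiewicz closure}\label{sect-dM}

\emph{Below, $\Om\subset\C$ is always a domain, i.e.\ a nonempty open connected set. It need not be bounded.}

\medskip

A \emph{continuum} is a compact connected set with more than one point. We will use the boundary bumping theorem \cite[Chapter~V]{Nadler}: if a continuum $\Lambda$ is not contained in the closed set $N$, then each component of $\Lambda\cap N$ meets $\partial N$. The following terminology is as in \cite{BBS}.

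\begin{deff}
For $w,w'\in\Om$, the \emph{Mazurkiewicz distance} $d_M(w,w')$ is the infimum of the diameters of the connected subsets of $\Om$ containing $w$ and $w'$. We write $\OmM$ for the completion of $(\Om,d_M)$ and put $\partial_M\Om=\OmM\setminus\Om$.

The domain $\Om$ is \emph{locally connected at the boundary} if each point of $\partial\Om$ has arbitrarily small open neighbourhoods $G$ such that $G\cap\Om$ is connected.
\end{deff}

We have $d_M(w,w')\ge|w-w'|$, with equality if the segment from $w$ to $w'$ lies in $\Om$. Hence the identity extends to a $1$-Lipschitz map $\iota:\OmM\to\overline\Om$, and $\iota(\partial_M\Om)\subset\partial\Om$.

\begin{lem}\label{lem-V}
Let $O\subset\OmM$ be a nonempty open set of diameter less than $\eps$. Then there is a bounded domain $V$ such that $O\cap\Om\subset V\subset\Om$ and $d_M(w,\xi)<3\eps$ for all $w\in V$ and $\xi\in O$.
\end{lem}

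\begin{proof}
Take $w_0\in O\cap\Om$, and let $V$ be the component of $\Om\cap B(w_0,\eps)$ containing $w_0$. Each point of $O\cap\Om$ is joined to $w_0$ by a connected subset of $\Om$ of diameter less than $\eps$, and so belongs to $V$. Moreover, $d_M(w,w_0)\le\diam V\le2\eps$ for $w\in V$.
\end{proof}

\begin{lem}\label{lem-td}
If $E$ is closed and totally disconnected, then $\Om=\C\setminus E$ is a dense domain which is locally connected at the boundary. Moreover, $d_M$ is the Euclidean distance, $\OmM=\C$ and $\partial_M\Om=E$.
\end{lem}

\begin{proof}
The set $E$ has topological dimension at most zero. Hence $G\setminus E$ is nonempty and connected for every domain $G$, see \cite[Theorem~IV.4 and its corollaries]{HW}. Apply this to the plane, to discs, and to thin neighbourhoods of segments.
\end{proof}

Theorem~\ref{thm-M} becomes false if $\OmM$ is replaced by the ordinary closure.

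\begin{example}
Let $\Om=B(0,3)\setminus[-2,2]$, $K=[-1,1]$ and $f(x)=ix$. Then $f(K)\subset\overline\Om$, and $f(K)$ meets $\partial\Om$ in a single point. Yet every continuous map sufficiently close to $f$ meets the slit.
\end{example}

\section{Avoidable sets}\label{sect-avoid}

Suppose that $\overline E$ is not totally disconnected. By boundary bumping on the Riemann sphere, it contains a continuum $\Lambda$. All statements in Theorem~\ref{thm-main} are invariant under complex affine maps, so we may assume that $\pm i\in\Lambda$. Fix $R>1$ such that $|\re w|<R-1$ on $\Lambda$, and let $I=[-R,R]$. Then
\begin{equation}\label{eq-cross}
 \text{every path from $B(-R,1)$ to $B(R,1)$ in $\{|\im w|<1\}$ meets $\Lambda$.}
\end{equation}
Indeed, together with two horizontal rays which miss $\Lambda$, such a path separates $i$ from $-i$.

Let $\Pn$ be the set of polynomials $p$ of degree at most $n$ such that $|p(x)-x|\le\frac12$ on $I$. This is a compact set of nonconstant polynomials. The next lemma places obstacles in the way of all of them.

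\begin{lem}\label{lem-walls}
For all $n\ge1$ and $\eta>0$ there are finitely many pairwise disjoint closed horizontal segments, of length at most $\eta$ and contained in $\{z\notin\R:\dist(z,I)<\eta\}$, whose union meets $p^{-1}(\Lambda)$ for every $p\in\Pn$.
\end{lem}

\begin{proof}
Fix $p\in\Pn$. By \eqref{eq-cross}, some component $\Lambda'$ of $p^{-1}(\Lambda)$ meets $I$. A nonconstant polynomial maps each component of the preimage of a continuum onto that continuum \cite[Lemma~5.7.2]{Beardon}. Thus $i\in p(\Lambda')$, and so $\Lambda'\not\subset I$. Also $\pm R\notin\Lambda'$. For small $s<\eta/2$, the continuum $\Lambda'$ therefore leaves the rectangle $I\times[-s,s]$ but misses its vertical sides. By boundary bumping, a subcontinuum joins $I$ to a horizontal side within the rectangle.

Consequently there is a nondegenerate compact interval $J\subset(-s,s)$ such that $\Lambda'$ contains a point $z_y\in I\times\{y\}$ for each $y\in J$. We may assume that $J$ contains neither $0$ nor the imaginary part of a critical point of $p$. Choose $0<\delta<\eta/4$ so small that $2\delta<\min\{\dist(0,J),\diam\Lambda'\}$ and $p$ is injective on $B(z,3\delta)$ for all $z\in I\times J$.

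We claim that for some $z_0\in I\times J$ there is a continuum $\Lambda''\subset\Lambda'\cap\overline{B(z_0,\delta)}$ on which $\im z$ is nonconstant. If not, then boundary bumping shows that each $z_y$ lies on a horizontal segment of length $\delta$ in $\Lambda'$, and this segment stays in the rectangle. Thus $J$ is covered by the finitely many closed sets
\[
 \{y\in J:k\delta+iy\in\Lambda'\},\qquad k\in\mathbf{Z},\ k\delta\in I.
\]
One of them contains an interval. So $\Lambda'\cap(I\times J)$ contains a vertical segment, and the claim holds after all.

If $\tilde p$ is close to $p$, then Rouch\'e's theorem provides a continuous branch of $\tilde p^{-1}\circ p$ on $\overline{B(z_0,\delta)}$ which is uniformly close to the identity. It maps $\Lambda''$ into $\tilde p^{-1}(\Lambda)$. Hence there are a neighbourhood $\mathcal U_p$ of $p$ in $\Pn$ and an open interval $J_p$ such that, for $\tilde p\in\mathcal U_p$ and $y\in J_p$, the set $\tilde p^{-1}(\Lambda)$ meets the horizontal chord of $\overline{B(z_0,2\delta)}$ at height $y$. Cover $\Pn$ by finitely many sets $\mathcal U_p$, and choose one chord for each of them, all at different heights.
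\end{proof}

We can now prove the characterization, postponing the proof of Theorem~\ref{thm-M}.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
(c) $\Rightarrow$ (b) On each component of $K^\circ$ the function $f$ is constant or open, and in the latter case it omits $\overline E$. By Lemma~\ref{lem-td}, Theorem~\ref{thm-M} applies with $\Om=\C\setminus\overline E$ and $F=f$.

(b) $\Rightarrow$ (a) This is trivial.

$\neg$(c) $\Rightarrow$ $\neg$(a) If $E$ has an interior point, let $K$ be a singleton and let $f$ take that value. So assume that $\C\setminus E$ is dense, and let $\Lambda$ and $I$ be as above. Apply Lemma~\ref{lem-walls} for $n=1,2,\ldots$, with $\eta=\eta_n\to0$ so fast that segments from different steps are disjoint. Enclose the segments in the interiors of pairwise disjoint closed rectangles $Q_k\subset\C\setminus\R$, such that $\diam Q_k\to0$ and $\dist(Q_k,I)\to0$. Then
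\[
 K=I\cup\bigcup_{k=1}^\infty Q_k
\]
is compact. The rectangles form a locally finite disjoint family in each of the two open half-planes, and so do not disconnect them. Hence $\C\setminus K$ is connected.

Let $f(x)=x$ on $I$, and let $f$ be constant on $Q_k$, with a value in $Q_k\setminus E$. Then $f\in A(K)$ and $f(K^\circ)\cap E=\varnothing$. A polynomial $p$ with $|p-f|\le\frac12$ on $K$ belongs to some $\Pn$. The open set $p(K^\circ)$ therefore meets $\Lambda\subset\overline E$, and so it meets $E$.

(c) $\Rightarrow$ (d) This is part of Lemma~\ref{lem-td}.

(d) $\Rightarrow$ (c) Suppose that (c) fails, and let $\Om=\C\setminus\overline E$. Each $x\in I$ has an open neighbourhood $G_x\subset B(x,1)$ such that $G_x\cap\Om$ is connected. Since $\Om$ is dense, two of these sets that intersect do so within $\Om$. A finite chain of them from $G_{-R}$ to $G_R$ yields a path in $\Om$ which violates \eqref{eq-cross}.
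\end{proof}

Our methods do not answer the following questions.

\begin{openprob}
For which domains $\Om$ does Theorem~\ref{thm-M} hold without any assumption on $F(K)\cap\partial_M\Om$?
\end{openprob}

\begin{openprob}
Let $K$ be an arbitrary compact set and let $\overline E$ be totally disconnected. Is every $f\in A(K)$ omitting $E$ on $K^\circ$ a uniform limit of functions in $A(K)$ omitting $E$ on $K$?
\end{openprob}

\section{Self-maps of the hyperbolic plane}\label{sect-hyp}

We write $\rho$ for the hyperbolic distance, of curvature $-1$, both in the unit disc $\D$ and in the upper half-plane $\Hp$. In these two models,
\begin{equation}\label{eq-rho}
 \cosh^2\frac{\rho(a,b)}2=\frac{|1-a\bar b|^2}{(1-|a|^2)(1-|b|^2)}
 \quad\text{and}\quad
 \cosh^2\frac{\rho(a,b)}2=\frac{|a-\bar b|^2}{4\im a\,\im b},
\end{equation}
respectively. In either model, if $a$ and $b$ have Euclidean distance at least $y$ to the boundary, then
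\begin{equation}\label{eq-log}
 \rho(a,b)\le2\log\bigl(1+2|a-b|/y\bigr).
\end{equation}
Holomorphic self-maps do not increase $\rho$, and $\log\im w$ is $1$-Lipschitz on $(\Hp,\rho)$.

We need the Pick--Nevanlinna theorem in the following form. Given at most countably many distinct points $a_j\in\D$ and values $b_j\in\Hp$, there is a holomorphic map $\D\to\Hp$ taking each $a_j$ to $b_j$, provided that all finite principal submatrices of
\begin{equation}\label{eq-Pick}
 M_{jk}=\frac{b_j-\bar b_k}{i(1-a_j\bar a_k)}
\end{equation}
are positive semidefinite. This follows from \cite[Theorem~I.2.2]{Garnett} by a Cayley transformation and Montel's theorem.

The following folding lemma is the heart of the proof. The dilations $\zeta\mapsto r\zeta$ do not in general have the stated property, since they can move some $a_j$ with a fairly large weight to a place very far from all the $a_k$.

\begin{lem}\label{lem-fold}
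Let $a_j\in\D$ be at most countably many points, with weights $c_j>0$ such that $\sum_jc_j\le1$. For every $\delta>0$ there is a holomorphic function $\Phi$ on $\D$ such that $\sup|\Phi|<1$, $|\Phi(\zeta)-\zeta|<\delta$ for all $\zeta\in\D$, and
\begin{equation}\label{eq-fold}
 \inf_k\rho(\Phi(a_j),a_k)\le C\log\frac2{c_j}\quad\text{for all }j.
\end{equation}
Here $C$ is an absolute constant.
\end{lem}

\begin{proof}
All constants in this proof are absolute. At the cost of increasing $C$, we may assume that $\sum_jc_j\le c_0$, where the constant $c_0\le\frac14$ is chosen below. Order the points so that $c_1\ge c_2\ge\ldots$, and write
\[
 a_j=(1-y_j)e^{i\theta_j}\quad\text{and}\quad D_{jk}=\frac{|1-a_j\bar a_k|^2}{y_jy_k}.
\]
Going through the indices in order, discard $j$ if $D_{jk}<c_j^{-5}$ for some retained $k<j$. In that case $\rho(a_j,a_k)\le\log(4c_j^{-5})$ and $c_k\ge c_j$, so \eqref{eq-fold} for $k$ implies \eqref{eq-fold} for $j$ with a larger constant. We may thus assume that
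\begin{equation}\label{eq-sep}
 D_{jk}\ge\min\{c_j,c_k\}^{-5}\quad\text{for }j\ne k.
\end{equation}

\emph{Step} 1. \emph{Choice of the targets.}
Divide the unit circle into equal arcs of length $\ell<\min\{\frac12,\frac13\delta\}$. Do this so that each $e^{i\theta_j}$ has arc distance at least $c_j\ell$ to all the endpoints. This is possible since a random rotation of the division fails with probability at most $2\sum_jc_j<1$.

Call $j$ \emph{deep} if $y_j\le c_j^3\ell$. In each arc containing $e^{i\theta_j}$ for some deep $j$, choose among these indices a \emph{leader} $\kappa$ for which $c_\kappa y_\kappa$ is maximal. For a deep $j$ with leader $\kappa$, choose the arguments so that $|\theta_\kappa-\theta_j|\le\ell$, and put
\[
 u_j=\min\{\ell,c_j^{-3}y_\kappa\}\quad\text{and}\quad w_j=\theta_\kappa-\theta_j+iu_j.
\]
Since $c_jy_j\le y_\kappa\le\ell$ and $j$ is deep,
\begin{equation}\label{eq-u}
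 y_j\le c_j^2u_j\quad\text{and}\quad y_\kappa\le u_j\le c_j^{-3}y_\kappa.
\end{equation}
We claim that for distinct deep $j$ and $k$,
\begin{equation}\label{eq-offdiag}
 \frac{|w_j-\bar w_k|^2}{u_ju_kD_{jk}}\le Cc_jc_k.
\end{equation}
Note that $\pi|1-a_j\bar a_k|$ is at least the arc distance between $e^{i\theta_j}$ and $e^{i\theta_k}$. If these points lie in different arcs, then that distance is at least $\sqrt{c_jc_k}\,\ell$, while $|w_j-\bar w_k|\le4\ell$. The left-hand side of \eqref{eq-offdiag} is then at most $Cy_jy_k/(c_jc_ku_ju_k)\le Cc_jc_k$. If they lie in the same arc, then $|w_j-\bar w_k|^2=(\theta_j-\theta_k)^2+(u_j+u_k)^2$, and \eqref{eq-sep} and \eqref{eq-u} give
\[
 \frac{(\theta_j-\theta_k)^2}{u_ju_kD_{jk}}\le\pi^2c_j^2c_k^2
 \quad\text{and}\quad
 \frac{(u_j+u_k)^2}{u_ju_kD_{jk}}\le\frac{4\min\{c_j,c_k\}^{-3}}{D_{jk}}\le4c_jc_k.
\]
This proves \eqref{eq-offdiag}.

\medskip
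\emph{Step} 2. \emph{Interpolation.}
The function $\sigma(w)=w/(4+w^2)$ maps $\Hp\cap B(0,2)$ conformally onto $\Hp$. It commutes with conjugation and is Lipschitz on $\{|w|\le\sqrt2\}$, and $\im\sigma(w)\ge\frac1{18}\im w$ on the upper half of this disc. Let $b_j=\sigma(w_j/\ell)$ for deep $j$. By \eqref{eq-offdiag}, the matrix \eqref{eq-Pick} satisfies
\[
 |M_{jk}|\le C\sqrt{c_jc_k}\sqrt{M_{jj}M_{kk}}\quad\text{for }j\ne k.
\]
By the Cauchy--Schwarz inequality it is positive semidefinite if $Cc_0\le1$, and this determines $c_0$. Composing the interpolating function with $\ell\sigma^{-1}$, we obtain a holomorphic map $P:\D\to\Hp\cap B(0,2\ell)$ with $P(a_j)=w_j$ for all deep $j$.

\medskip
\emph{Step} 3. \emph{The map $\Phi$.}
There are finitely many leaders, so we can choose $r<1$ such that $1-r\le\ell$ and $1-r\le y_\kappa$ for every leader $\kappa$. Let
\[
 \Phi(\zeta)=r\zeta e^{iP(\zeta)}.
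\]
Then $|\Phi(\zeta)|\le r|\zeta|$ and $|\Phi(\zeta)-\zeta|\le3\ell<\delta$. If $j$ is not deep, then $|\Phi(a_j)-a_j|\le3c_j^{-3}y_j$, and \eqref{eq-log} gives \eqref{eq-fold} with $k=j$. If $j$ is deep, then $\Phi(a_j)$ lies on the same radius as $a_\kappa$, and by \eqref{eq-u},
\[
 \tfrac12y_\kappa\le\tfrac12u_j\le1-|\Phi(a_j)|\le(1-r)+y_j+u_j\le3c_j^{-3}y_\kappa.
\]
Now \eqref{eq-log} gives \eqref{eq-fold} with $k=\kappa$.
\end{proof}

The second lemma provides an inward pointing vector field $P$, which is not too large at given points, and which leaves room for perturbations of size $|\mu|$ in all directions.

\begin{lem}\label{lem-room}
Let $b_1,\ldots,b_n\in\Hp$, and let $c_j>0$ satisfy $\sum_jc_j\le1$. Then there are holomorphic functions $P$ and $\mu$ on $\Hp$ such that $|\mu|\le\im P$ and, for all $j$ and all $w\in\Hp$,
\[
 \tfrac14c_je^{-\rho(w,b_j)}\im w\le|\mu(w)|\le|P(w)|\le4c_j^{-1}e^{\rho(w,b_j)}\im w.
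\]
\end{lem}

\begin{proof}
Let $S(w)=\sum_jc_j/(\bar b_j-w)$. On the real line,
\[
 \im S(x)=\sum_j\frac{c_j\im b_j}{|x-\bar b_j|^2}
\]
is a positive rational function which decays like $x^{-2}$. It therefore equals $|Q(x)|^2$, where $Q$ is rational, has no zeros or poles in $\Hp\cup\R$, and has a simple zero at infinity. The maximum principle, applied to $|Q|^2-\im S$ and to $1/((w-\bar b_j)Q(w))$, shows together with \eqref{eq-rho} that
\[
 \frac{c_je^{-\rho(w,b_j)}}{4\im w}\le\frac{c_j\im b_j}{|w-\bar b_j|^2}\le|Q(w)|^2\le\im S(w)\le|S(w)|\le\frac1{\im w}
\]
in $\Hp$. Take $P=-1/S$ and $\mu=Q^2/S^2$.
\end{proof}

\section{Approximation near the boundary}\label{sect-local}

Two classical results will be used. The first is in Ransford~\cite[Theorem~5.5.8]{Ransford}; we have passed to a multiple of a power of the polynomial given there. For the second, see Rubel--Shields~\cite{RS} and Gamelin~\cite[Section~VI.5]{Gamelin}.

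\begin{thm}[Hilbert's lemniscate theorem]\label{thm-Hilbert}
If $Y$ is a nonempty compact set with connected complement and $N\supset Y$ is bounded and open, then there is a polynomial $q$ such that $|q|<1$ on $Y$ and $|q|>7$ outside $N$.
\end{thm}

\begin{thm}[Farrell--Rubel--Shields]\label{thm-FRS}
Let $X$ be compact with connected complement, let $\Delta$ be a closed disc, and let $H:X^\circ\to\Delta$ be holomorphic. Then there are polynomials $p_n$ such that $p_n(X)\subset\Delta$ and $p_n\to H$ pointwise on $X^\circ$.
\end{thm}

If $\varphi$ is bounded, measurable and supported in a fixed disc, then its Cauchy transform $\Ca\varphi=\varphi*(\pi z)^{-1}$ is continuous on $\C$ and satisfies $\db\Ca\varphi=\varphi$ in the sense of distributions. By H\"older's inequality,
\begin{equation}\label{eq-Cauchy}
 |\Ca\varphi|\le C\|\varphi\|_{L^3}.
\end{equation}
For a function $g$ on a compact set $X$, we take $\db g$ in $X^\circ$ and extend it by zero. Thus $g-\Ca\db g\in A(X)$ whenever $g$ is continuous on $X$, smooth in $X^\circ$, and $\db g$ is bounded.

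\medskip

\emph{In the rest of this section, $X$ is a compact set with connected complement, $Z\subset X$ is compact, $V$ is a bounded domain, $q$ is a nonconstant polynomial, and $f\in A(X)$. We assume that $|q|\le7$ on $X$, that $|q|<1$ on $Z$, that $f(X\setminus Z)\subset V$, and that each component of $X^\circ$ is contained in $Z$ or disjoint from $Z$.}

\medskip

We write $X[a,b]=\{z\in X:a\le|q(z)|\le b\}$, and similarly for other sets. A \emph{cutoff for $[a,b]$}, where $0<a<b$, is a smooth nondecreasing function of $|q|$ which is $0$ in a neighbourhood of $\{|q|\le a\}$ and $1$ in a neighbourhood of $\{|q|\ge b\}$.

Let $\Pi:\Hp\to V$ be a holomorphic universal covering, with the countable covering group $\Gamma$. A \emph{lift} on $Y\subset X\setminus Z$ is a continuous map $L:Y\to\Hp$ with $\Pi\circ L=f$. Lifts are holomorphic in $Y^\circ$, and two lifts differ by a locally constant $\Gamma$-valued function. Constants $C$ may depend on all these data, but never on the parameter $t$ below.

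Our aim is the following result. It gives a family of maps $\Pi(h+mv)$, with $|v|<t/C$, which send all of $X$ into $V$ and are close to $f$ on $X[5,7]$.

\begin{prop}\label{prop-local}
For all sufficiently small $t>0$ there are $h,m\in A(X)$, a lift $T$ on $X[5,7]$, and a continuous function $\omega$ on $\C$, holomorphic outside $X[0,5]$, such that $|\omega|\le C$,\[
 0<t|m|\le C\im h\quad\text{on }X,
\]
and
\[
 |h-T|\le Ct\im T,\quad|m|\le C\im T,\quad\Pi'(T)m=e^\omega\quad\text{on }X[5,7].
\]
\end{prop}

If $X[2,7]$ is empty, we can take $h=i$, $m=1$ and $\omega=0$, so assume that it is not. There need not be a lift on all of $X\setminus Z$, but the following substitute is enough.

\begin{lem}\label{lem-lift}
There are a lift $W$ on $X^\circ\setminus Z$ and lifts $W_1,W_2,\ldots$ on $X[1,7]$ such that, for each $z\in X^\circ\cap X[1,7]$, we have $W_n(z)=W(z)$ for all large $n$.
\end{lem}

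\begin{proof}
First, there is a lift on each compact $Y\subset X\setminus Z$. Indeed, a bounded component $U$ of $\C\setminus Y$ lies in a component of $X^\circ$. This component is not contained in $Z$, since $\partial U\subset Y$, and so it misses $Z$. Adding all such $U$ to $Y$, we may assume that $\C\setminus Y$ is connected. Extend $f|_Y$ to a continuous map from a neighbourhood of $Y$ into $V$. By Theorem~\ref{thm-Hilbert} and the maximum principle, there is a smaller neighbourhood whose components are simply connected, and there the extension can be lifted.

Choose one point $z_k$ in each component $U_k$ of $X^\circ\setminus Z$. Call $(w_1,\ldots,w_k)$ \emph{good} if every compact $Y\subset X\setminus Z$ containing $z_1,\ldots,z_k$ carries a lift with the values $w_1,\ldots,w_k$ at these points. The empty tuple is good. We show that each good tuple can be extended.

Suppose that some continuum $J\subset X\setminus Z$ contains $z_{k+1}$ and some $z_j$ with $j\le k$. Let $w_{k+1}$ be the value at $z_{k+1}$ of the unique lift on $J$ which takes $z_j$ to $w_j$. Considering $Y\cup J$ shows that the longer tuple is good. If there is no such $J$, take any $w_{k+1}\in\Pi^{-1}(f(z_{k+1}))$. Each compact $Y\subset X\setminus Z$ containing $z_1,\ldots,z_{k+1}$ then has a relatively open and closed subset which contains $z_{k+1}$ but none of $z_1,\ldots,z_k$. On this subset we can adjust a given lift by an element of $\Gamma$.

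The $U_k$ are simply connected, so there is a lift $W$ with $W(z_k)=w_k$ for all $k$. Exhaust $U_k$ by increasing continua $J_{k,n}\ni z_k$. Let $W_n$ be a lift on $X[1,7]\cup\bigcup_{k\le n}J_{k,n}$ with $W_n(z_k)=w_k$ for $k\le n$. Then $W_n=W$ on these $J_{k,n}$.
\end{proof}

We now apply the folding lemma. The resulting map is close to a lift, except on pieces of small area, where the error is logarithmic.

\begin{lem}\label{lem-sheets}
For each $0<t<1$ there are a function $h_0\in A(X)$ with values in $\Hp$, a lift $T$ on $X[2,7]$, a finite partition of $X[2,7]$ into nonempty compact sets $S_j$, and numbers $c_j>0$ with $\sum_jc_j\le1$, such that
\begin{enumerate}
\item $\area(S_j\cap X^\circ)\le Cc_j$;
\item $h_0(S_j)$ and $T(S_j)$ have hyperbolic diameter at most $C$;
\item $\rho(h_0,T)\le C\log(1+t/c_j^2)$ on $S_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Y=X[1,7]$, and let $W$ and $W_n$ be as in Lemma~\ref{lem-lift}. Put $L=W_1$ and $M_0=\max_Y\rho(L,i)$. Choose numbers $\alpha_\gamma>0$, $\gamma\in\Gamma$, such that $\sum_\gamma\alpha_\gamma\le\frac12$ and
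\[
 \area\{z\in Y\cap X^\circ:W(z)=\gamma(L(z))\}\le C\alpha_\gamma.
\]
Apply Lemma~\ref{lem-fold}, transferred to $\Hp$, to the points $\gamma(i)$ with the weights $\alpha_\gamma$. We get a holomorphic map $\Phi$ from $\Hp$ into a closed disc $\Delta=\{w:\rho(w,i)\le R\}$. Only finitely many $\alpha_\gamma$ are at least $t$, so we can arrange that
\begin{equation}\label{eq-fat}
 \rho(\Phi(w),w)\le\tfrac12t\quad\text{for }w\in\gamma(L(Y)),\text{ if }\alpha_\gamma\ge t.
\end{equation}
For these $\gamma$ let $\gamma^*=\gamma$. For the others, let $\gamma^*(i)$ be a point of the orbit $\Gamma(i)$ nearest to $\Phi(\gamma(i))$, so that
\begin{equation}\label{eq-thin}
 \rho(\Phi(\gamma(i)),\gamma^*(i))\le\min\{R,C\log(2/\alpha_\gamma)\}.
\end{equation}

Let $H=\Phi\circ W$ on $X^\circ\setminus Z$ and $H=i$ on $X^\circ\cap Z$. Take $p_n$ from Theorem~\ref{thm-FRS}, and let $\chi$ be a cutoff for $[1,2]$. The functions
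\[
 g_n=(1-\chi)p_n+\chi\,\Phi\circ W_n
\]
are continuous maps from $X$ into $\Delta$. Moreover, $\db g_n=(\Phi\circ W_n-p_n)\db\chi$ tends to $0$ pointwise and boundedly on $X^\circ$. By \eqref{eq-Cauchy}, $\Ca\db g_n\to0$ uniformly. Fix $n$ so large that $h_0=g_n-\Ca\db g_n$ takes values in $\Hp$, that $\rho(h_0,g_n)\le\frac12t$, and that
\[
 \area\{z\in Y\cap X^\circ:W_n(z)\ne W(z)\}<\min\{\tfrac12,t,e^{-R}\}.
\]

The partition consists of the nonempty sets $S_\gamma=\{z\in X[2,7]:W_n(z)=\gamma(L(z))\}$. They are relatively open and closed, and hence finite in number. Let $T=\gamma^*\circ L$ on $S_\gamma$, and put
\[
 c_\gamma=\max\bigl\{\alpha_\gamma,\area\{z\in S_\gamma\cap X^\circ:W_n(z)\ne W(z)\}\bigr\}.
\]
Then $\sum_\gamma c_\gamma\le1$ and (a) holds. On $S_\gamma$ we have $\rho(h_0,\Phi(\gamma(i)))\le M_0+1$ and $\rho(T,\gamma^*(i))\le M_0$, which gives (b).

If $c_\gamma\ge t$, then $\alpha_\gamma\ge t$, so $\rho(h_0,T)\le t$ on $S_\gamma$ by \eqref{eq-fat}, and (c) follows. Suppose that $c_\gamma<t$. Either $c_\gamma=\alpha_\gamma$ or $c_\gamma<e^{-R}$. In both cases \eqref{eq-thin} gives $\rho(h_0,T)\le C\log(2/c_\gamma)$ on $S_\gamma$. This implies (c), because $t/c_\gamma^2>1/c_\gamma$.
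\end{proof}

We call the sets $S_j$ \emph{sheets}. On a sheet of small area there are cutoff functions which are very nearly holomorphic.

\begin{lem}\label{lem-cut}
Let $k\ge1$ be an integer and $l\in\{2,3,4\}$. There is a continuous function $\theta_l$ on $X$, smooth in $X^\circ$, such that $\theta_l=0$ where $|q|\le l$, $\theta_l=1$ where $|q|\ge l+1$, and
\[
 \dist(\theta_l,[0,1])\le C_kc_j^{1/3}\quad\text{and}\quad|\db\theta_l|\le C_kc_j^k\quad\text{on }S_j.
\]
The constant $C_k$ does not depend on $t$ or $j$.
\end{lem}

\begin{proof}
Let $\chi_1$, $\chi_2$ and $\chi_3$ be cutoffs for the first, second and last third of $[l,l+1]$. On $S_j$ put $s=\chi_2-\Ca(\mathbf 1_{S_j\cap X^\circ}\db\chi_2)$. Then $s\in A(S_j)$ and $|s-\chi_2|\le Cc_j^{1/3}$, by \eqref{eq-Cauchy}. Let $N$ be the polynomial with $N(0)=0$ and $N(1)=1$ whose derivative is a multiple of $x^{3k}(1-x)^{3k}$. Define
\[
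 \theta_l=\chi_1N(s)+\chi_3(1-N(s))\quad\text{on }S_j,
\]
and let $\theta_l=0$ off the sheets. On the first third, $N(s)=O(c_j^k)$. On the last third, $1-N(s)=O(c_j^k)$. On the middle third, $\theta_l=N(s)=N(\chi_2)+O(c_j^{1/3})$ and $0\le N(\chi_2)\le1$. As $\db\theta_l=N(s)\db\chi_1+(1-N(s))\db\chi_3$, both estimates follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-local}]
Take the objects from Lemma~\ref{lem-sheets}, and let $M$ be the constant in its part (b). Pick $b_j\in h_0(S_j)$, and let $P$ and $\mu$ be given by Lemma~\ref{lem-room}.

\medskip
\emph{Step} 1. \emph{Making room.}
Let $h_1=h_0+tP(h_0)\in A(X)$. Then
\begin{equation}\label{eq-h1}
 \im h_1\ge\im h_0+t|\mu(h_0)|\quad\text{on }X.
\end{equation}
Since $w\mapsto w+tP(w)$ is a self-map of $\Hp$, the sets $h_1(S_j)$ have hyperbolic diameter at most $M$. On $S_j$ we have $|h_1-h_0|\le Ctc_j^{-1}\im h_0$. By \eqref{eq-log} and Lemma~\ref{lem-sheets}\,(c), both $\rho(h_0,h_1)$ and $\rho(h_1,T)$ are therefore bounded on $S_j$ by a number $\delta_j$ with
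\begin{equation}\label{eq-delta}
 \delta_j\le C\log(1+t/c_j^2)\le C\min\{t/c_j^2,\log(2/c_j)\}.
\end{equation}

\medskip
\emph{Step} 2. \emph{Returning to $T$ on the thin sheets.}
The strip $\{|\im\zeta|<\pi/2\}$ has hyperbolic density $1/\cos(\im\zeta)$. The points within hyperbolic distance $M$ of $\R$ form a closed substrip $\Sigma_1$. Fix a strictly wider closed substrip $\Sigma_2$, symmetric about $\R$. Let $\sigma_j$ map the strip conformally onto $\Hp$, taking $\R$ to a geodesic which meets both $h_1(S_j)$ and $T(S_j)$. On $S_j$ the functions $\alpha=\sigma_j^{-1}\circ h_1$ and $\beta=\sigma_j^{-1}\circ T$ take values in $\Sigma_1$, and $|\alpha-\beta|\le\delta_j$.

By \eqref{eq-delta} there is an integer $k_0$, independent of $t$ and $j$, such that the hyperbolic disc $B_j$ with centre $b_j$ and radius $k_0\log(2/c_j)$ contains $\sigma_j(\zeta)$ for all $\zeta\in\Sigma_2$ with $\dist(\zeta,\alpha(S_j))\le2\delta_j$. In particular it contains $h_1(S_j)$ and $T(S_j)$. With $y_j=(c_j/2)^{k_0}\im b_j$ we have
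\begin{equation}\label{eq-y}
 y_j\le\im w\le(2/c_j)^{2k_0}y_j\quad\text{for }w\in B_j.
\end{equation}
Let $\theta_2$, $\theta_3$ and $\theta_4$ be given by Lemma~\ref{lem-cut} with $k=2k_0+3$.

Let $c_*>0$ be a small number, independent of $t$, to be fixed in Step~4. Until then no constant depends on $c_*$. We assume that $t\le c_*^2$, and call $S_j$ \emph{thin} if $c_j\le c_*$. Since $c^{1/3}\log(2/c)\to0$ as $c\to0$, for small $c_*$ we have $|\theta_3|\le2$ and $\alpha+\theta_3(\beta-\alpha)\in\Sigma_2$ on each thin sheet. Define
\[
 h_2=\sigma_j\bigl(\alpha+\theta_3(\beta-\alpha)\bigr)\quad\text{on the thin sheets }S_j,
\]
and $h_2=h_1$ on the rest of $X$. Then $h_2$ is continuous on $X$ and smooth in $X^\circ$, it equals $h_1$ on $X[0,3]$, and $h_2(S_j)\subset B_j$ for all $j$. On $S_j[4,7]$, either $h_2=T$, or $h_2=h_1$ and $c_j>c_*$. Hence
\begin{equation}\label{eq-h2T}
 \rho(h_2,T)\le Ct/c_*^2\le C\quad\text{on }X[4,7].
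\end{equation}
The derivative $\db h_2$ vanishes except on the sets $S_j[3,4]$ with $S_j$ thin. Since $|\sigma_j'|\le C\im\sigma_j$ on $\Sigma_2$, \eqref{eq-delta} and \eqref{eq-y} show that there
\begin{equation}\label{eq-dbh2}
 |\db h_2|\le C\delta_jc_j^k\im h_2\le Ctc_jy_j\le Ctc_*y_j.
\end{equation}

\medskip
\emph{Step} 3. \emph{The function $m$.}
The function $|\Pi'(w)|\im w$ is continuous, positive and $\Gamma$-invariant, and $f(X[2,7])$ is a compact subset of $V$. Hence
\begin{equation}\label{eq-Pi}
 1/C\le|\Pi'(w)|\im w\le C
\end{equation}
within hyperbolic distance $M+1$ of $T(X[2,7])$.

Both $\mu$ and $\Pi'$ have holomorphic logarithms in $\Hp$. By Lemma~\ref{lem-room}, the real part of $\log(y_j/\mu)$ is $O(\log(2/c_j))$ on the hyperbolic disc of radius $M+1$ about $b_j$. By \eqref{eq-y} and \eqref{eq-Pi}, the same is true of $\log(y_j\Pi')$ on the disc of radius $M+1$ about a point of $T(S_j)$. Choose the branches with imaginary part in $(-\pi,\pi]$ at the centres. The Borel--Carath\'eodory inequality then shows that
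\[
 \lambda_j=\log\frac{y_j}{\mu(h_0)}\quad\text{and}\quad\nu_j=-\log\bigl(y_j\Pi'(T)\bigr)
\]
are functions in $A(S_j)$ of modulus at most $C\log(2/c_j)$.

Let $\varphi=\theta_2\lambda_j+\theta_4\nu_j$ on $S_j$, and $\varphi=0$ off the sheets. Then $|\db\varphi|\le C$ by Lemma~\ref{lem-cut}. So $\omega=-\Ca\db\varphi$ is bounded by $C$, and it is holomorphic outside $X[0,5]$. Put
\[
 m=\mu(h_0)e^{\varphi+\omega}\in A(X).
\]
This function has no zeros. Replacing $\theta_2$ and $\theta_4$ by the nearest points of $[0,1]$ changes $\varphi$ by at most $Cc_j^{1/3}\log(2/c_j)\le C$. Using also \eqref{eq-y} and \eqref{eq-Pi}, we obtain
\begin{alignat*}{2}
 |m|&\le C|\mu(h_0)|&\quad&\text{on }X[0,2],\\
 |m|&\le C\max\{|\mu(h_0)|,y_j\}&&\text{on }S_j[2,3],\\
 m&=y_je^\omega&&\text{on }S_j[3,4],\\
 |m|&\le C\max\{y_j,1/|\Pi'(T)|\}\le C\im T&&\text{on }S_j[4,7],\\
 m&=e^\omega/\Pi'(T)&&\text{on }X[5,7].
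\end{alignat*}
Together with \eqref{eq-h1}, \eqref{eq-y} and \eqref{eq-h2T}, this shows that
\begin{equation}\label{eq-room}
 t|m|\le C\im h_2\quad\text{on }X.
\end{equation}

\medskip
\emph{Step} 4. \emph{The function $h$.}
By \eqref{eq-dbh2} and the formula for $m$ on $S_j[3,4]$, the function $v_0=\Ca(m^{-1}\db h_2)$ satisfies $|v_0|\le Ctc_*$. Let $h=h_2-mv_0\in A(X)$. By \eqref{eq-room}, $|h-h_2|\le Cc_*\im h_2$. We now fix $c_*$ so that, in addition, $Cc_*\le\frac12$ for this last constant. Then $\im h\ge\frac12\im h_2$, and so $t|m|\le C\im h$ on $X$. Finally, on $X[5,7]$ we have $|h_2-T|\le Ct\im T$ by \eqref{eq-h2T}, and $|mv_0|\le Ct\im T$.
\end{proof}

\section{Polynomials with values in a domain}\label{sect-glue}

It remains to attach the maps from Proposition~\ref{prop-local} to $f$. The error to be corrected and the room available near $Z$ are both of order $t$. We therefore shift most of the correction away from $Z$ by inserting a high power of $q$, as in the usual $\db$-proof of Runge's theorem.

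\begin{proof}[Proof of Theorem~\ref{thm-M}]
Let $f=\iota\circ F\in A(K)$ and $Z=F^{-1}(\partial_M\Om)=f^{-1}(\partial\Om)$. It suffices to find $g\in A(K)$ with $g(K)\subset\Om$ and $d_M(g,F)<3\eps$ on $K$. Indeed, by Mergelyan's theorem, $g$ can then be approximated uniformly with respect to $d_M$ by polynomials mapping $K$ into $\Om$. In particular we may assume that $Z\ne\varnothing$.

\medskip
\emph{Step} 1. \emph{Localization.}
Each component of $K^\circ$ is contained in the compact set $Z$ or is disjoint from it. We claim that $\C\setminus Z$ is connected. A bounded component $U$ of $\C\setminus Z$ would lie in $K^\circ$, and would therefore be a component of $K^\circ$. So $U$ would be simply connected, and $\partial U$ would be a connected subset of $Z$. As $F(Z)$ is totally disconnected, $f$ would be constant on $\partial U$, with a value in $\partial\Om$. By the maximum principle this contradicts $f(U)\subset\Om$.

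Cover the compact totally disconnected set $F(Z)$ by pairwise disjoint nonempty open sets $O_1,\ldots,O_n\subset\OmM$ of diameter less than $\eps$. Let $V_1,\ldots,V_n$ be the domains given by Lemma~\ref{lem-V}. By Theorem~\ref{thm-Hilbert} there is a nonconstant polynomial $q$ such that $|q|<1$ on $Z$ and $F(K[0,7])\subset\bigcup_lO_l$. Then $K[0,7]$ is the disjoint union of the compact sets $X_l=K[0,7]\cap F^{-1}(O_l)$. By the maximum principle $K[0,7]$ has connected complement, and hence so do its relatively open and closed subsets $X_l$.

Thus Proposition~\ref{prop-local} applies to $X_l$, $Z\cap X_l$ and a covering $\Pi_l:\Hp\to V_l$. For all small $t$ it gives functions $h_l$, $m_l$, $T_l$ and $\omega_l$. Let $\omega=\sum_l\omega_l$. Since $\omega-\omega_l$ is holomorphic near $X_l$ and bounded by $C$, we may multiply $m_l$ by $e^{\omega-\omega_l}$. We then have $\Pi_l'(T_l)m_l=e^\omega$ on $X_l[5,7]$ for all $l$. Define
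\[
 G(z,v)=\Pi_l\bigl(h_l(z)+m_l(z)v\bigr)\in V_l,\quad z\in X_l.
\]
There is a constant $C_1$ such that, for small $t$, this makes sense for $|v|\le t/C_1$ on $K[0,7]$, and for $|v|\le1/C_1$ on $K[5,7]$. In the latter case we may assume that the argument of $\Pi_l$ lies in $B(T_l,\frac12\im T_l)$. As $\Pi_l$ is bounded, Taylor's formula at $T_l$ and Cauchy's estimates show that
\[
 \Psi(z,v):=e^{-\omega(z)}\bigl(G(z,v)-f(z)\bigr)-v
\]
satisfies
\begin{equation}\label{eq-Psi}
 |\Psi(z,v)|\le C_2(t+|v|^2)\quad\text{for }z\in K[5,7]\text{ and }|v|\le1/C_1.
\end{equation}
Cauchy's estimate on discs of radius $\sqrt t$ then gives, for small $t$,
\begin{equation}\label{eq-dPsi}
 |\partial_v\Psi(z,v)|\le5C_2\sqrt t\quad\text{for }z\in K[5,7]\text{ and }|v|\le\sqrt t.
\end{equation}

\medskip
\emph{Step} 2. \emph{A linear splitting.}
Let $Y=K[6,7]$ and $K'=\{z\in K:|q(z)|\ge6\}$. Let $\chi$ be a cutoff for $[6,7]$ and $N$ a positive integer. For $\psi\in A(Y)$ put $R\psi=q^N\Ca(\mathbf 1_{Y^\circ}q^{-N}\psi\,\db\chi)$ and
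\[
 v_\psi=R\psi-\chi\psi\in A(K[0,7]),\qquad u_\psi=R\psi+(1-\chi)\psi\in A(K'),
\]
where the products with $\psi$ are extended by zero. These functions depend linearly on $\psi$, and $u_\psi-v_\psi=\psi$ on $Y$. With $\|\psi\|=\sup_Y|\psi|$, \eqref{eq-Cauchy} gives
\[
 |v_\psi|\le C_3\bigl(\tfrac56\bigr)^N\|\psi\|\quad\text{on }K[0,5],
\]
where $C_3$ does not depend on $N$. Fix $N$ so that $2C_1C_2C_3(\frac56)^N\le1$. For this $N$, both $|u_\psi|$ and $|v_\psi|$ are at most $C_4\|\psi\|$ throughout their domains. None of the constants $C_1,\ldots,C_4$ depends on $t$.

\medskip
\emph{Step} 3. \emph{Patching.}
By \eqref{eq-Psi} and \eqref{eq-dPsi}, for small $t$ the map $\psi\mapsto\Psi(\,\cdot\,,v_\psi)$ is a contraction of the ball $\{\psi\in A(Y):\|\psi\|\le2C_2t\}$ into itself. Let $\psi$ be its fixed point. Then $|v_\psi|\le t/C_1$ on $K[0,5]$, by the choice of $N$, and $|v_\psi|\le2C_2C_4t\le1/C_1$ on $K[5,7]$. So $G(z,v_\psi(z))$ is defined on all of $K[0,7]$. On $Y$ we have
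\[
 u_\psi=v_\psi+\Psi(\,\cdot\,,v_\psi)=e^{-\omega}\bigl(G(\,\cdot\,,v_\psi)-f\bigr).
\]
Since $\omega$ is holomorphic where $|q|>5$, it follows that
\[
 g=\begin{cases}G(\,\cdot\,,v_\psi)&\text{on }K[0,7],\\ f+e^\omega u_\psi&\text{on }K'\end{cases}
\]
is a well-defined function in $A(K)$.

On $X_l$ we have $g\in V_l$ and $F\in O_l$, so $d_M(g,F)<3\eps$ by Lemma~\ref{lem-V}. On $K'$ we have $|g-f|\le Ct$, while $f(K')$ is a compact subset of $\Om$ which does not depend on $t$. For small $t$, therefore, $g(K')\subset\Om$ and $d_M(g,F)=|g-f|<3\eps$ on $K'$ as well.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A1} {\sc Andersson, J.}, Lavrent'ev's approximation theorem with nonvanishing polynomials and universality of zeta-functions, in \emph{New Directions in Value-Distribution Theory of Zeta and $L$-Functions}, pp.~7--10, Shaker, Aachen, 2009.

\bibitem{A2} {\sc Andersson, J.}, Mergelyan's approximation theorem with nonvanishing polynomials and universality of zeta-functions, \emph{J. Approx. Theory} {\bf 167} (2013), 201--210.

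\bibitem{A3} {\sc Andersson, J.}, Polynomial approximation avoiding values in sets II, \emph{Preprint}, 2021, arXiv:2107.14067.

\bibitem{AG} {\sc Andersson, J.} and {\sc Gauthier, P. M.}, Mergelyan's theorem with polynomials non-vanishing on unions of sets, \emph{Complex Var. Elliptic Equ.} {\bf 59} (2014), 99--109.

\bibitem{AR} {\sc Andersson, J.} and {\sc Rousu, L.}, Polynomial approximation avoiding values in countable sets, \emph{Preprint}, 2019, arXiv:1907.00204.

\bibitem{Beardon} {\sc Beardon, A. F.}, \emph{Iteration of Rational Functions}, Springer, New York, 1991.

\bibitem{BBS} {\sc Bj\"orn, A., Bj\"orn, J.} and {\sc Shanmugalingam, N.}, The Mazurkiewicz distance and sets that are finitely connected at the boundary, \emph{J. Geom. Anal.} {\bf 26} (2016), 873--897, arXiv:1311.5122.

\bibitem{Dan} {\sc Danielyan, A. A.}, On the zero-free polynomial approximation problem, \emph{J. Approx. Theory} {\bf 205} (2016), 60--63.

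\bibitem{DF} {\sc Drinovec Drnov\v sek, B.} and {\sc Forstneri\v c, F.}, Holomorphic curves in complex spaces, \emph{Duke Math. J.} {\bf 139} (2007), 203--253.

\bibitem{Gamelin} {\sc Gamelin, T. W.}, \emph{Uniform Algebras}, Prentice-Hall, Englewood Cliffs, NJ, 1969.

\bibitem{Garnett} {\sc Garnett, J. B.}, \emph{Bounded Analytic Functions}, Academic Press, New York, 1981.

\bibitem{GK} {\sc Gauthier, P. M.} and {\sc Knese, G.}, Zero-free polynomial approximation on a chain of Jordan domains, \emph{Ann. Sci. Math. Qu\'ebec} {\bf 36} (2012), 107--112.

\bibitem{HW} {\sc Hurewicz, W.} and {\sc Wallman, H.}, \emph{Dimension Theory}, Princeton Univ. Press, Princeton, NJ, 1941.

\bibitem{Izzo} {\sc Izzo, A. J.}, Approximation by zero-free continuous maps, \emph{Preprint}, 2025, arXiv:2508.05931.

\bibitem{Kh} {\sc Khrushchev, S.}, Mergelyan's theorem for zero free functions, \emph{J. Approx. Theory} {\bf 169} (2013), 1--6.

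\bibitem{Nadler} {\sc Nadler, S. B., Jr.}, \emph{Continuum Theory}, Marcel Dekker, New York, 1992.

\bibitem{Ransford} {\sc Ransford, T.}, \emph{Potential Theory in the Complex Plane}, Cambridge Univ. Press, Cambridge, 1995.

\bibitem{RS} {\sc Rubel, L. A.} and {\sc Shields, A. L.}, Bounded approximation by polynomials, \emph{Acta Math.} {\bf 112} (1964), 145--162.

\bibitem{Rudin} {\sc Rudin, W.}, \emph{Real and Complex Analysis}, 3rd ed., McGraw-Hill, New York, 1987.

\end{thebibliography}

\end{document}
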